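# Free cumulants of independent products by a single inclusion–exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biane and Dehornoy expressed the free cumulants of a product of commuting independent random variables as a sum over tuples of noncrossing partitions with maximal join. They deduced the generating function of the braids of length at most two in the dual braid monoid. We obtain both results from one inclusion–exclusion, based on the fact that minimal closed intervals of such a tuple are disjoint. The proof of the cumulant formula uses only the definitions.

## 1. The results and earlier proofs

Let $NC(n)$ be the lattice of noncrossing partitions of $[n]=\{1,\dots,n\}$, ordered by refinement. Its largest element is the one-block partition $\mathbf 1_n$, and its cardinality is the Catalan number $\mathrm{Cat}_n$. The set $NC(0)$ consists of the empty partition.

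All random variables are assumed to have moments of every order. The *free cumulants* $R_1,R_2,\dots$ of $X$ are defined recursively by

$$
\mathbb E[X^n]=\sum_{\pi\in NC(n)}R_\pi,\qquad R_\pi=\prod_{V\in\pi}R_{|V|}. \tag{1}
$$

**Theorem A** ([BD, Theorem 1.2]). *Let $X_1,\dots,X_k$ be commuting independent random variables, and let $R^{(i)}_n$ be the free cumulants of $X_i$. The free cumulants of $X_1\cdots X_k$ are*

$$
R_n=\sum_{\substack{\pi_1,\dots,\pi_k\in NC(n)\\ \pi_1\vee\dots\vee\pi_k=\mathbf 1_n}}\ \prod_{i=1}^k R^{(i)}_{\pi_i}.
$$

**Theorem B** ([BD, Proposition 1.1]). *Let $b_n$ be the number of braids of length at most two in the dual braid monoid $B_n^{+*}$. Put $B(z)=1+\sum_{n\ge1}b_nz^n$ and $M(z)=\sum_{n\ge0}\mathrm{Cat}_n^2z^n$. Then $B(zM(z))=M(z)$.*

### Earlier proofs

Biane and Dehornoy prove Theorem A by sorting all tuples according to their join $\pi$. They factor each resulting sum over the blocks of $\pi$, using the join-preserving identification of $\{\sigma:\sigma\le\pi\}$ with $\prod_{V\in\pi}NC(|V|)$.

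The shortest alternative I know uses the same factorization to extend (1) to every $\pi$, and then applies Möbius inversion. This is the Möbius algebra method of Speicher [S2, Proposition 3.3]; see also [AGP, Appendix A] and the related argument of Lehner [L].

Both arguments are short, but neither gives a generating function. For Theorem B, Biane and Dehornoy also invoke:

- Speicher's functional equation for free cumulants [S1], whose usual proof is a second decomposition of noncrossing partitions;
- the free cumulants of a squared semicircular variable;
- the Garside normal form and its description by Kreweras complements.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **It avoids the lattice machinery.** We never sort tuples by their join, factor a lattice interval, or perform Möbius inversion on $NC(n)$. The join occurs only in translating the statement. The count rests on $(1-1)^a=0$ and a geometric series.
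2. **One count replaces two.** The product formula and Speicher's functional equation come from the same identity, so no theorem of free probability is needed for either result.
3. **The passage to braids is direct.** It needs neither normal forms nor the Kreweras complement.

The device of marking minimal intervals comes from Albert, Atkinson and Klazar's enumeration of simple permutations [AAK, §3]. Their minimal intervals can overlap, which forces them to work with clusters. Ours cannot. The translation of "maximal join" into a condition on intervals is standard (see [L] and [N, §3]), and we reprove it. I have not found this sieve applied to Theorem A or B in the literature.

## 2. The sieve and Theorem A

Fix arbitrary scalars $R^{(i)}_n$ for $1\le i\le k$ and $n\ge1$. A *diagram* of size $n\ge0$ is a tuple $D=(\pi_1,\dots,\pi_k)\in NC(n)^k$. Its *weight* is $w(D)=\prod_iR^{(i)}_{\pi_i}$.

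A nonempty interval of $[n]$ is *closed* if, for every $i$, it is a union of blocks of $\pi_i$. An *atom* is a closed interval that is minimal under inclusion. **Distinct atoms are disjoint**, because a nonempty intersection of closed intervals is a closed interval.

Call a nonempty diagram *connected* if $[n]$ is its only closed interval. This is equivalent to $\pi_1\vee\dots\vee\pi_k=\mathbf 1_n$. Indeed, a proper closed interval $I$ gives the noncrossing upper bound $\{I,[n]\setminus I\}$. Conversely, in a noncrossing upper bound other than $\mathbf 1_n$, a block $V$ minimizing $\max V-\min V$ has no block nested inside it, so it is a proper closed interval.

Let $M_n$ be the total weight of all diagrams of size $n$, and $Q_n$ that of the connected ones. Form the formal power series

$$
M(z)=\sum_{n\ge0}M_nz^n,\qquad Q(z)=1+\sum_{n\ge1}Q_nz^n.
$$

**Lemma.** *We have*

$$
Q(z)=M\bigl(z/Q(z)\bigr). \tag{2}
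$$

*Proof.* Consider the pairs $(D,A)$ in which $D$ is a diagram and $A$ is any set of its atoms. We sum $(-1)^{|A|}w(D)z^{\operatorname{size}(D)}$ over these pairs in two ways.

First fix $D$. If it is nonempty, it has $a\ge1$ atoms, and the signs add up to $(1-1)^a=0$. Only the empty diagram survives, so the sum is $1$.

Alternatively, erase the atoms in $A$. This leaves a diagram of some size $m\ge0$. In each of its $m+1$ gaps, the two ends included, we have erased a possibly empty sequence of connected diagrams. These data determine $(D,A)$. They are also arbitrary: inserting a connected diagram on consecutive points creates no crossing, and those points form an atom. Weights multiply under insertion, so each gap contributes

$$
\sum_{j\ge0}(-1)^j\bigl(Q(z)-1\bigr)^j=\frac1{Q(z)}.
$$

Hence $1=\sum_{m\ge0}M_mz^m/Q(z)^{m+1}$, which is (2). ∎

**Proof of Theorem A.** Take the free cumulants of the $X_i$ as weights, and put $X=X_1\cdots X_k$. By (1) and independence,

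$$
M_n=\prod_i\mathbb E[X_i^n]=\mathbb E[X^n].
$$

Equation (2) determines $Q$ from $M$, since it expresses $Q_n$ in terms of $M_1,\dots,M_n$ and $Q_1,\dots,Q_{n-1}$.

Now apply the lemma to the single variable $X$, that is, with $k=1$ and weights $R_n$. The series $M$ is unchanged, hence so is $Q$. But now the only connected diagram of size $n$ is $\mathbf 1_n$, of weight $R_n$. Thus $Q_n=R_n$. ∎

Equation (2) can also be put in its more familiar form. With $y=z/Q(z)$, it says that $M(y)=Q(z)$, so $yM(y)=z$. The substitution $z\mapsto y$ is invertible, and therefore

$$
Q\bigl(yM(y)\bigr)=M(y). \tag{3}
$$

For $k=1$ this is Speicher's functional equation, which we have proved along the way.

## 3. Theorem B

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of the braid group $B_n$. The dual braid monoid $B_n^{+*}$ is the submonoid generated by the braids

$$
(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\le i<j\le n.
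$$

Write $x\preccurlyeq y$ when $x^{-1}y\in B_n^{+*}$. This relation is invariant under left multiplication. Put

$$
\delta=\sigma_1\cdots\sigma_{n-1},\qquad S=\{s:1\preccurlyeq s\preccurlyeq\delta\}.
$$

Length is measured with respect to $S$. Since $1\in S$, the number $b_n$ is the cardinality of the product set $SS$.

We use only the basic description of the dual Garside structure, which is also the starting point of [BD]. It is due to [BKL] and [BDM]; see [BGG, §1] for the formulation by a lattice order on the group.

- The relation $\preccurlyeq$ is a lattice order on $B_n$.
- The left and right divisors of $\delta$ in $B_n^{+*}$ coincide. In particular, $S=\delta S^{-1}$.
- The poset $(S,\preccurlyeq)$ is isomorphic to $NC(n)$.

**Proof of Theorem B.** Since $SS=\delta S^{-1}S$, we have $b_n=|S^{-1}S|$. We claim that each $h\in S^{-1}S$ has exactly one expression

$$
h=u^{-1}v\quad\text{with}\quad u,v\in S,\quad u\vee v=\delta .
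$$

For uniqueness, the equality $\delta=u\vee uh=u(1\vee h)$ determines $u$, and hence $v$. For existence, write $h=s^{-1}t$ with $s,t\in S$, and put $c=\delta(s\vee t)^{-1}\in S$. Then $u=cs$ and $v=ct$ lie in $B_n^{+*}$ and have join $\delta$. They therefore lie in $S$, and $u^{-1}v=h$.

Thus $b_n$ is the number of pairs in $NC(n)^2$ with join $\mathbf 1_n$. In Section 2, take $k=2$ and all weights equal to $1$. Then $M_n=\mathrm{Cat}_n^2$ and $Q_n=b_n$, so (3) is the required identity. ∎

As a check, substituting $M=1+z+4z^2+25z^3+196z^4+\cdots$ in (2) gives $b_1,\dots,b_4=1,3,15,99$, in agreement with [BD].

## 4. The classical and Boolean analogues

Biane and Dehornoy remark that Theorem A also holds for classical and Boolean cumulants. These are defined by (1) with all set partitions, or with interval partitions, in place of $NC(n)$. The sieve covers both cases. Define diagrams using the relevant lattice, let $M_n$ be their total weight, and let $Q_n$ be the total weight of those with join $\mathbf 1_n$.

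**Classical cumulants.** Use closed subsets instead of closed intervals. Erasing the marked atoms leaves an arbitrary diagram on the remaining points, and the erased atoms form an unordered set. The two evaluations give

$$
1=\Bigl(\sum_{n\ge0}M_n\frac{z^n}{n!}\Bigr)\exp\Bigl(-\sum_{n\ge1}Q_n\frac{z^n}{n!}\Bigr).
$$

**Boolean cumulants.** Here the atoms tile $[n]$. Allow only the leftmost atom to be marked. The two evaluations give

$$
1=\Bigl(1-\sum_{n\ge1}Q_nz^n\Bigr)M(z).
$$

In each case the moments determine the $Q_n$, and comparison with $k=1$ identifies them as the cumulants of the product.

## References

[AAK] M. H. Albert, M. D. Atkinson and M. Klazar, *The enumeration of simple permutations*, J. Integer Seq. 6 (2003), Article 03.4.4. arXiv:math/0304213.

[AGP] O. Arizmendi, J. Garza-Vargas and D. Perales, *Finite free cumulants: multiplicative convolutions, genus expansion and infinitesimal distributions*, arXiv:2108.08489.

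[BD] P. Biane and P. Dehornoy, *Dual Garside structure of braids and free cumulants of products*, Sém. Lothar. Combin. 72 (2014), Article B72b. arXiv:1407.1604.

[BDM] D. Bessis, F. Digne and J. Michel, *Springer theory in braid groups and the Birman–Ko–Lee monoid*, Pacific J. Math. 205 (2002), 287–309.

[BGG] J. S. Birman, V. Gebhardt and J. González-Meneses, *Conjugacy in Garside groups I: cyclings, powers, and rigidity*, Groups Geom. Dyn. 1 (2007), 221–279. arXiv:math/0605230.

[BKL] J. S. Birman, K. H. Ko and S. J. Lee, *A new approach to the word and conjugacy problems in the braid groups*, Adv. Math. 139 (1998), 322–353.

[L] F. Lehner, *Free cumulants and enumeration of connected partitions*, European J. Combin. 23 (2002), 1025–1031. arXiv:math/0110030.

[N] A. Nica, *Free probability aspect of irreducible meandric systems, and some related observations about meanders*, arXiv:1506.01345.

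[S1] R. Speicher, *Multiplicative functions on the lattice of non-crossing partitions and free convolution*, Math. Ann. 298 (1994), 611–628.

[S2] R. Speicher, *A conceptual proof of a basic result in the combinatorial approach to freeness*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3 (2000), 213–222.
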